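\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Embeddings up to cobordism and Stiefel--Whitney numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If a closed $n$-manifold embeds in $\R^{n+k}$, then every Stiefel--Whitney
number containing a normal class of degree at least $k$ vanishes. We show that
the converse up to unoriented cobordism is false, also in the metastable range.
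For $n$ even and $2^r<n<2^{r+1}$, the projective space $\RP^n$ satisfies the
condition with $n+k=2^{r+1}$, but no manifold cobordant to it embeds in
$\R^{2^{r+1}}$. Immersions of the same classes behave differently. For $n-2^r$
fixed and $r$ large, we prove that $\RP^n$ is cobordant to a manifold immersed in
$\R^{2^{r+1}-1}$, the least dimension that its Stiefel--Whitney numbers allow.
\end{abstract}

\section{Introduction}
The classical obstructions to placing a closed $n$-manifold in $\R^{n+k}$ are the
normal Stiefel--Whitney classes $\bar w_i$. They vanish for $i>k$ if there is an
immersion and for $i\geq k$ if there is an embedding. Thus an unoriented cobordism
class containing such a manifold must satisfy, respectively,
\begin{align}
&\text{all Stiefel--Whitney numbers divisible by some $\bar w_i$ with $i>k$ vanish,}
\tag{$I_k$}\label{Ik}\\
&\text{all Stiefel--Whitney numbers divisible by some $\bar w_i$ with $i\geq k$ vanish.}
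\tag{$E_k$}\label{Ek}
\end{align}

In \cite{brown}, Brown proved that every class contains a manifold that immerses
in $\R^{2n-\alpha(n)}$ and embeds in $\R^{2n-\alpha(n)+1}$, where $\alpha(n)$ is
the number of ones in the binary expansion of $n$. Cohen later removed the
cobordism from the immersion statement \cite{cohen}. For an individual class, one
asks whether \eqref{Ik} and \eqref{Ek} are sufficient. This problem goes back to
Brown's work \cite{brown,brown2}, see also \cite{liulevicius}.

Some restriction on the codimension is natural. For instance, $\RP^{14}$ satisfies
$(I_1)$, but a cobordant manifold immersed in $\R^{15}$ would give an element of
Hopf invariant one in the $15$-stem, contradicting \cite{adams}. We are mainly
interested in the metastable range $2k\geq n+3$, where both problems belong to
stable homotopy theory. In this range there are positive results for small values
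of $n-k$, see \cite{brown,koschorke,olk}. We are not aware of an earlier
counterexample in it to the sufficiency of either condition.

In this paper we answer the embedding question in the negative.
Section~\ref{obs} sets up the two obstructions we need. The one for embeddings is
the integral class of Wu \cite{wu} on the space of pairs of distinct points. We
show that its vanishing passes from a manifold to any manifold that it dominates
with odd degree, provided the map respects orientation characters. If
$w_1^n\neq 0$, then the class $w_1$ itself defines such a map to $\RP^n$. In this
way an integral obstruction is controlled by a cobordism invariant.

The obstruction is evaluated in Section~\ref{emb}. The outcome is
Theorem~\ref{main}: a closed $n$-manifold with $w_1^n\neq0$ and $n>2^r$ does not
embed in $\R^{2^{r+1}}$, not even topologically. It follows that \eqref{Ek} is
insufficient in every even dimension that is not a power of two. The examples are
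metastable when $3(n+1)\leq 2^{r+2}$. The first metastable one is the class of
$\RP^{18}$, with $k=14$. For the projective space $\RP^{2^r+1}$ itself, the
non-embedding theorem is due to Mahowald and Levine \cite{mahowald,levine}, and
the integral cohomology of the spaces of pairs in $\RP^n$ was studied by
Dom\'{\i}nguez, Gonz\'alez and Landweber \cite{dgl}. We give a short proof of the
one fact about it that we use.

In the last Section~\ref{imm}, we turn to immersions of the same classes. One
might expect \eqref{Ik} to fail for them too, but it does not when $e=n-2^r$ is
fixed and $r$ is large. The proof uses James periodicity \cite{james} to compare
the singularity invariant of Koschorke and Salomonsen
\cite{koschorke,salomonsen} for $\RP^{2^r+e}$ with the corresponding invariant of
$\RP^e$ in negative codimension. The first turns out to be an even multiple of the
second, and the second has order at most two. We do not settle whether \eqref{Ik}
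is sufficient for all classes in the metastable range.

\section{The obstructions}\label{obs}
We treat embeddings in Section~\ref{wuclass} and immersions in
Section~\ref{singular}. Throughout, manifolds are smooth, cobordism is unoriented,
and $\mathfrak N_n$ is the cobordism group in dimension $n$.

\subsection{The integral Wu class}\label{wuclass}
Let $M$ be a closed connected manifold of dimension $n\geq2$ and let
\begin{equation*}
X_M=(M\times M-\Delta)/C_2
\end{equation*}
be the space of unordered pairs of distinct points. Let $c$ be the generator of
$H^2(BC_2;\Z)\cong\Z/2$. We use the same letter for its pull-back along the
classifying map of the double cover of $X_M$.

\begin{lem}\label{gauss}
If $M$ embeds topologically in $\R^{2l}$, then $c^l=0$ in $H^{2l}(X_M;\Z)$.
\end{lem}

\begin{proof}
For an embedding $g$, the map $(x,y)\mapsto (g(x)-g(y))/|g(x)-g(y)|$ to
$S^{2l-1}$ is equivariant. Hence $c^l$ is pulled back from
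$H^{2l}(\RP^{2l-1};\Z)=0$.
\end{proof}

Write $o_M$ for the integral orientation system of $M$. Let $f:M\to M'$ be a map
of closed connected $n$-manifolds with $f^*w_1(M')=w_1(M)$. After choosing an
isomorphism $o_M\cong f^*o_{M'}$, we get a map $H_n(M;o_M)\to H_n(M';o_{M'})$ of
infinite cyclic groups. It is multiplication by an integer $d$, which reduces to
the mod $2$ degree of $f$.

\begin{prop}\label{dominate}
Assume that $f^*w_1(M')=w_1(M)$ and that $d$ is odd. If $c^l=0$ on $X_M$, then
$c^l=0$ on $X_{M'}$.
\end{prop}

\begin{proof}
Consider the Borel homology
\begin{equation*}
h_*(M)=H_*^{C_2}(M\times M,\Delta;o_{M\times M}).
\end{equation*}
The action on $o_{M\times M}=o_M\boxtimes o_M$ is $(-1)^n$ times the transposition
of the factors. Thus $f\times f$ induces a map $h_*(M)\to h_*(M')$, and this
commutes with cap product by $c$.

Removing an open tubular neighborhood of $\Delta$ before taking the quotient gives
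a compact connected $2n$-manifold $\bar X_M\simeq X_M$. By excision,
$h_*(M)\cong H_*(\bar X_M,\partial\bar X_M;o_{\bar X_M})$. So $h_{2n}(M)$ is
infinite cyclic on a fundamental class $[X_M]$. By Lefschetz duality, $c^l$
vanishes on $X_M$ exactly when $c^l\cap[X_M]=0$.

The transfer $h_{2n}(M)\to H_{2n}(M\times M,\Delta;o_{M\times M})$ is natural and
takes $[X_M]$ to the fundamental class of $M\times M$. In particular it is
injective. Since $f\times f$ has degree $d^2$, we obtain
$(f\times f)_*[X_M]=d^2[X_{M'}]$. Therefore
\begin{equation*}
0=(f\times f)_*(c^l\cap[X_M])=d^2c^l\cap[X_{M'}].
\end{equation*}
As $2c=0$ and $d$ is odd, the claim follows.
\end{proof}

\subsection{The singularity invariant}\label{singular}
For a virtual bundle $\varphi$ of rank $j$ over a space $B$, let
$\Omega(B;\varphi)$ be the bordism group of closed $j$-manifolds $S$ equipped with
a map $g:S\to B$ and a stable isomorphism $TS\cong g^*\varphi$. It is $\pi_0$ of
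the Thom spectrum $B^{-\varphi}$, which has its bottom cell in dimension $-j$.
Consequently, a $(j+1)$-connected map of base spaces induces an isomorphism on
these groups.

Let $\tau$ be the universal virtual bundle of rank zero over $BO$ and $\lambda$
the universal line bundle over $\RP^\infty$. For integers $n\geq0$ and
$-1\leq m\leq 2n-1$, put
\begin{equation}\label{phi}
\varphi_{n,m}=\tau+\tau\otimes\lambda+(n-m)\lambda+(n-1).
\end{equation}
This is a virtual bundle of rank $j=2n-m-1$ over $BO\times\RP^\infty$.

For a closed $n$-manifold $M$, let $P_M$ be the projective bundle of
$TM\oplus\R$. The bundle $TM-n$ and the tautological line define a map
$P_M\to BO\times\RP^\infty$, and stably
\begin{equation*}
TP_M=TM+(TM+1)\otimes\lambda-1=\varphi_{n,m}+(m+1)\lambda.
\end{equation*}
So the zero set of a generic section of $(m+1)\lambda$ represents a class in
$\Omega(P_M;\varphi_{n,m})$.

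\begin{defi}
Let $\omega_m(M)\in\Omega(BO\times\RP^\infty;\varphi_{n,m})$ be the image of this
class.
\end{defi}

Note that $m=-1$ is allowed. In that case the zero set is all of $P_M$.

\begin{lem}\label{order2}
The invariant $\omega_m$ defines a homomorphism on $\mathfrak N_n$. In particular,
$2\omega_m(M)=0$.
\end{lem}

\begin{proof}
It is additive under disjoint union. If $M=\partial W$, then a collar identifies
$TW|_M$ with $TM\oplus\R$, so $P_M$ is the boundary of the projective bundle of
$TW$. Map the latter to $BO\times\RP^\infty$ by $TW-(n+1)$ and the tautological
line. Its stable tangent bundle is $\varphi_{n,m}+1+(m+1)\lambda$. The zero set of
a generic extension of the section is then a null-bordism of $\omega_m(M)$.
\end{proof}

The next lemma is a form of the exact sequences in \cite{salomonsen,koschorke}. We
deduce it from the following theorem of Koschorke \cite[Chapter I]{koschorke}. Let
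$\xi$ and $\eta$ be vector bundles of ranks $a$ and $b$ over a closed
$n$-manifold, with $n<2(b-a)$. Then a monomorphism $\xi\to\eta$ exists if and only
if the zero set of a generic section of $\Hom(\lambda,\eta)$ over the projective
bundle $P(\xi)$ is zero in the corresponding normal bordism group of $P(\xi)$.

\begin{lem}\label{suff}
Suppose $4\leq n<2(m-n)$ and $\omega_m(M)=0$. Then $M$ is cobordant to a manifold
that immerses in $\R^m$.
\end{lem}

\begin{proof}
By surgery below the middle dimension \cite{kreck}, $M$ is cobordant to a manifold
$M'$ whose stable tangent map $M'\to BO$ is $\lfloor n/2\rfloor$-connected. The
map $P_{M'}\to M'\times\RP^\infty$ has homotopy fiber $S^n$. Hence
$P_{M'}\to BO\times\RP^\infty$ is also $\lfloor n/2\rfloor$-connected. Since
$j+1=2n-m<n/2$, it induces an isomorphism on $\Omega(-;\varphi_{n,m})$.

By Lemma~\ref{order2}, $\omega_m(M')=0$, so the class in
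$\Omega(P_{M'};\varphi_{n,m})$ vanishes too. Koschorke's theorem provides a
monomorphism $TM'\oplus\R\to\R^{m+1}$. Its complement is a representative of rank
$m-n$ for the stable normal bundle, and Hirsch's theorem \cite{hirsch} gives the
immersion.
\end{proof}

\section{The embedding case}\label{emb}
In Section~\ref{dihedral} we show that the Wu class of a projective space is
non-zero in the relevant degree. We then transport this to cobordism classes in
Section~\ref{appl}.

\subsection{A computation for the dihedral group}\label{dihedral}
Fix $l=2^r$ with $r\geq1$. Let $D\subset O(2)$ be the dihedral group of signed
permutation matrices and let $\gamma$ be its standard representation. Let
$t:D\to\{\pm1\}$ be the sign of the underlying permutation. Under the
identification $H^2(D;\Z)=\Hom(D,\C^\times)$, it corresponds to $t^*c$, which we
again call $c$.

Let $K\subset D$ be generated by $-1$ and the transposition matrix. Then
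$K\cong(\Z/2)^2$ and $\gamma|_K=\chi_1\oplus\chi_2$ for two characters that are
conjugate in $D$. Moreover $\gamma$ is induced from $\chi_1$, and
$t|_K=\chi_1\chi_2$. Write $x_i\in H^2(K;\Z)$ for the class of $\chi_i$, and put
$p=c_2(\gamma\otimes\C)$. Thus $c$ restricts to $x_1+x_2$ and $p$ restricts to
$x_1x_2$. Let $\tr$ be the transfer from $K$ to $D$.

\begin{lem}\label{formula}
In $H^{2l}(D;\Z)$ we have $c^l=\tr(x_1^l)+2p^{l/2}$.
\end{lem}

\begin{proof}
Let $t'$ be the character of $D$ with kernel $K$. The determinant of the
representation induced from $\chi_1$ is $t'$ times the transfer of $\chi_1$. On
the other hand, $\det\gamma=tt'$, as one checks on the transposition and on
$\mathrm{diag}(1,-1)$. Hence $\tr(x_1)=c$.

The cohomology of $K$ in positive degrees is killed by $2$, and all the
coefficients $\binom{l-1}{i}$ are odd. The projection formula therefore gives
\begin{equation*}
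c^l=\tr\big(x_1(x_1+x_2)^{l-1}\big)=\sum_{i=1}^{l}\tr(x_1^ix_2^{l-i}).
\end{equation*}
Conjugation interchanges $x_1$ and $x_2$ and does not affect the transfer. So for
$0<i<l/2$, the terms numbered $i$ and $l-i$ add up to $\tr(2x_1^ix_2^{l-i})=0$.
What remains is $\tr(x_1^l)$ together with $\tr((x_1x_2)^{l/2})=2p^{l/2}$.
\end{proof}

\begin{prop}\label{nonzero}
If $n>l$, then $c^l\neq0$ in $H^{2l}(X_{\RP^n};\Z)$.
\end{prop}

\begin{proof}
By restriction we may assume $n=l+1$. Let $V$ be the Stiefel manifold of
orthonormal $2$-frames in $\R^{n+1}$. The quotient $F=V/D$ is the space of
unordered pairs of orthogonal lines, so it is a subspace of $X_{\RP^n}$. The
double cover by ordered pairs is the one associated with $t$. It is thus enough to
show that $c^l\in H^{2l}(D;\Z)$ has non-zero image in $H^{2l}(F;\Z)$.

Over $V/K$, the character $\chi_1$ defines a line subbundle of the trivial bundle
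$\R^{n+1}$. Hence $x_1$ is pulled back from $\RP^n$, and $x_1^l=0$ on $V/K$
because $2l>n$. By Lemma~\ref{formula}, $c^l=2p^{l/2}$ on $F$.

Now $F$ is a closed manifold of dimension $2l+1$. Since $V$ is simply connected,
$\pi_1F=D$. The involution $(v_1,v_2)\mapsto(v_1,-v_2)$ of $V$ is antipodal on the
fibers of the $S^{n-1}$-bundle $V\to S^n$. It reverses orientation, as $n$ is odd.
Rotations preserve orientation, so the orientation character of $F$ is $\det$.

Up to sign, $p^{l/2}$ is the Euler class of $l\gamma$. Project the last $l$
coordinate vectors of $\R^{l+2}$ onto the plane spanned by the frame. This defines
a transverse section of $l\gamma$, whose zero set is the circle $C=O(2)/D$ of
pairs of orthogonal lines in $\R^2$. Thus $p^{l/2}$ is Poincar\'e dual to
$\pm[C]\in H_1(F;o_F)$. In $\pi_1F$, the circle represents a rotation $\rho$ of
order four.

Let $\kappa\in D$ be a reflection and define $z:D\to\Z/4$ by
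$z(\rho^a\kappa^\epsilon)=a$. Then $z(gh)=z(g)+\det(g)z(h)$, so $z$ represents a
class in $H^1(F;o_F\otimes\Z/4)$. Its value on $[C]$ is $\pm1$. It follows that
$2[C]\neq0$, and hence $c^l\neq0$.
\end{proof}

\subsection{Application to cobordism}\label{appl}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $r\geq1$ and $n>2^r$. A closed $n$-manifold $M$ with $w_1^n[M]\neq0$ has no
topological embedding in $\R^{2^{r+1}}$.
\end{thm}

\begin{proof}
Some component has $w_1^n\neq0$, so we may assume that $M$ is connected. The
dimension is even, since for odd $n$ Wu's formula gives
$w_1^n=\mathrm{Sq}^1(w_1^{n-1})=0$.

By cellular approximation, $w_1(M)$ is classified by a map $f:M\to\RP^n$. Let $u$
generate $H^1(\RP^n;\Z/2)$. As $n$ is even, $w_1(\RP^n)=u$, so
$f^*w_1(\RP^n)=w_1(M)$. The degree of $f$ is odd because $f^*u^n\neq0$.
Propositions~\ref{dominate} and~\ref{nonzero} show that $c^{2^r}\neq0$ on $X_M$.
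The theorem follows from Lemma~\ref{gauss}.
\end{proof}

\begin{cor}\label{counter}
Let $n$ be even with $2^r<n<2^{r+1}$ and put $k=2^{r+1}-n$. The cobordism class of
$\RP^n$ satisfies \eqref{Ek}, but contains no manifold that embeds in $\R^{n+k}$.
\end{cor}

\begin{proof}
Since $u^{2^{r+1}}=0$, the total normal class is
\begin{equation}\label{wbar}
\bar w(\RP^n)=(1+u)^{-n-1}=(1+u)^{k-1}.
\end{equation}
So $\bar w_i=0$ for $i\geq k$. Every manifold cobordant to $\RP^n$ has
$w_1^n\neq0$, and Theorem~\ref{main} applies.
\end{proof}

Here $2k\geq n+3$ precisely when $3(n+1)\leq2^{r+2}$. Every even codimension
$k\geq2$ occurs among the examples, and every positive multiple of $4$ occurs as
$n-k$ in infinitely many metastable ones.

\section{The immersion case}\label{imm}
We now fix $e\geq1$ and put
\begin{equation*}
n=2^r+e,\qquad m=2^{r+1}-1,\qquad j=2n-m-1=2e.
\end{equation*}
The pair $(e,-1)$ has the same value of $j$ as $(n,m)$. In Section~\ref{per} we
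identify the two obstruction groups for large $r$, and in Section~\ref{euler} we
compare $\omega_m(\RP^n)$ with $\omega_{-1}(\RP^e)$.

\subsection{Periodicity}\label{per}
Let $Q=\RP^\infty\times\RP^\infty$, let $L_1,L_2$ be the line bundles from the two
factors, and put $L_3=L_1\otimes L_2$. For $M=\RP^n$ we have
$TM\oplus\R=(n+1)L_1$. Therefore $P_M=\RP^n\times\RP^n$, with tautological line
$L_3$. The map to $BO\times\RP^\infty$ is the restriction of the map
\begin{equation*}
q_n:Q\to BO\times\RP^\infty
\end{equation*}
classifying $(n+1)(L_1-1)$ and $L_3$. By \eqref{phi},
\begin{equation*}
\psi_{n,m}:=q_n^*\varphi_{n,m}=(n+1)(L_1+L_2)-(m+1)L_3-2.
\end{equation*}
The zero set of a generic section of $(m+1)L_3$ over $\RP^n\times\RP^n$ defines a
class $\sigma_{n,m}\in\Omega(Q;\psi_{n,m})$ with
$q_{n*}\sigma_{n,m}=\omega_m(\RP^n)$. The same applies to the pair $(e,-1)$, and
$\sigma_{e,-1}$ is represented by $\RP^e\times\RP^e$. Observe that
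\begin{equation}\label{differences}
\varphi_{n,m}-\varphi_{e,-1}=2^r(1-\lambda),\qquad
\psi_{n,m}-\psi_{e,-1}=2^r(L_1+L_2-2L_3).
\end{equation}

Let $Q'=\RP^{j+2}\times\RP^{j+2}$ and $P'=\RP^{2j+4}$, so that $L_3|_{Q'}$ is
classified by a map to $P'$. Replacing $Q$ by $Q'$ and $BO\times\RP^\infty$ by
$BO\times P'$ does not change the bordism groups.

The reduced integral homology of $Q'$ and of $P'$ is a finite $2$-group. Hence so
are $\widetilde{KO}{}^0$ and $KO^{-1}$ of these spaces. Choose $b$ such that $2^b$
annihilates all four groups, and assume $r\geq2b$. For a virtual bundle $\zeta$ of
rank zero over $Q'$ or $P'$, we trivialize $2^r\zeta$ by adding up $2^{r-b}$ copies
of a stable trivialization of $2^b\zeta$. Two trivializations obtained this way
differ by an element of $2^{r-b}KO^{-1}=0$. We may therefore speak of the
\emph{preferred} trivialization. By uniqueness, it is compatible with sums, with
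pull-back along $Q'\to P'$, and with tensoring by a line bundle.

\begin{lem}\label{square}
For $r\geq2b$, the preferred trivializations of the bundles \eqref{differences}
define the vertical isomorphisms in a commutative diagram
\begin{equation*}
\xymatrix{
\Omega(Q;\psi_{n,m})\ar[r]^-{q_{n*}}\ar[d]_{\Pi}^{\cong}&
\Omega(BO\times\RP^\infty;\varphi_{n,m})\ar[d]^{\cong}\\
\Omega(Q;\psi_{e,-1})\ar[r]^-{q_{e*}}&
\Omega(BO\times\RP^\infty;\varphi_{e,-1}).}
\end{equation*}
\end{lem}

\begin{proof}
The preferred trivialization of $2^r(L_1-1)$ gives a homotopy from $q_n$ to $q_e$
on $Q'$. On the summands $\tau$ and $\tau\otimes\lambda$ of \eqref{phi}, this
homotopy induces the preferred trivializations of $2^r(L_1-1)$ and
$2^r(L_2-L_3)$. The right vertical map contributes that of $2^r(1-L_3)$. The sum
of the three is the preferred trivialization of $2^r(L_1+L_2-2L_3)$.
\end{proof}

\subsection{The Euler class}\label{euler}
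Let $R=\tau_{\leq j}\mathbb S$ be the Postnikov section of the sphere spectrum. It
is a commutative ring spectrum. For $\psi$ of rank $j$, the unit induces an
isomorphism $\Omega(Q;\psi)\cong R_0(Q^{-\psi})$, so we may compute in
$R$-homology.

The reduced cohomology of $Q$ with any coefficients is killed by $2$. The
Atiyah--Hirzebruch spectral sequence then shows that $2^{j+1}$ annihilates
$R^d(Q)$ for $d>0$, as well as $[Q,BGL_1(R)]$. Increasing $b$ so that $b\geq j+1$
and putting $N=2^b$, we see that the bundles $NL_i$ are $R$-orientable. Choose
orientations, independently of $r$, and let
\begin{equation*}
A_i\in R^N(Q),\qquad i=1,2,3,
\end{equation*}
be the Euler classes. We orient multiples of $NL_i$ by products of the chosen Thom
classes. Put $s=2^{r+1}/N$.

\begin{lem}\label{binomial}
For $r$ sufficiently large, the equation
\begin{equation*}
A_3^s=\binom{s}{s/2}(A_1A_2)^{s/2}
\end{equation*}
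holds in $R^*(\RP^n\times\RP^n)$.
\end{lem}

\begin{proof}
The class $y=A_3-A_1-A_2$ maps to $(u_1+u_2)^N+u_1^N+u_2^N=0$ in mod $2$
cohomology, where $u_i=w_1(L_i)$. Since $H^N(Q;\Z)$ is killed by $2$, it also maps
to zero in integral cohomology. Thus $y$ lifts to $\tau_{\geq1}R$, and so
$y^{j+1}=0$.

Recall that $\binom si$ has the same $2$-adic valuation as $s/i$ for $0<i\leq s$.
For $r$ large, it is therefore divisible by $2^{j+1}$ when $1\leq i\leq j$.
Expanding $(A_1+A_2+y)^s$, we obtain
\begin{equation*}
A_3^s=(A_1+A_2)^s=\sum_{i=0}^s\binom si A_1^iA_2^{s-i}.
\end{equation*}
A term of this sum vanishes unless $s/2^j$ divides $i$, that is, unless
$2^{r+1-j}$ divides $Ni$. Moreover $R^d(\RP^n)=0$ for $d>n$, because $R$ is
connective. So on $\RP^n\times\RP^n$ a non-zero term must satisfy $Ni\leq n$ and
$N(s-i)\leq n$, which means $|Ni-2^r|\leq e$. Once $2^{r+1-j}>e$, the two
conditions force $Ni=2^r$.
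\end{proof}

\begin{prop}\label{even}
For $r$ sufficiently large, $\Pi(\sigma_{n,m})$ is an even multiple of
$\sigma_{e,-1}$.
\end{prop}

\begin{proof}
Over $Q'$, the chosen orientation of $NL_i$ differs by a unit of $R^0(Q')$ from
one given by a stable trivialization. These units form a finite $2$-group. Hence
for $r$ large, the product orientation of $2^rL_i$ agrees on $Q'$ with the one
given by the preferred trivialization. It follows that $\Pi$ is the Thom
isomorphism for our orientation of $2^r(L_1+L_2-2L_3)$.

Let $Z=\RP^n\times\RP^n$, with stable tangent bundle $\theta=(n+1)(L_1+L_2)-2$.
Then
\begin{equation*}
\psi_{n,m}=\theta-2^{r+1}L_3,\qquad \psi_{e,-1}=\theta-2^r(L_1+L_2).
\end{equation*}
The Thom isomorphisms identify both bordism groups with
$R_{-2^{r+1}}(Q^{-\theta})$, compatibly with $\Pi$. Under this identification, the
zero set of a transverse section over $Z$ corresponds to the image of the cap
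product of the Euler class with $[Z]\in R_0(Z^{-\theta})$.

Thus $\sigma_{n,m}$ corresponds to $A_3^s\cap[Z]$. The last $2^r$ homogeneous
coordinates of each factor form a transverse section of $2^r(L_1\oplus L_2)$ with
zero set $\RP^e\times\RP^e$. So $\sigma_{e,-1}$ corresponds to
$(A_1A_2)^{s/2}\cap[Z]$. Now apply Lemma~\ref{binomial} and note that
$\binom{s}{s/2}$ is even.
\end{proof}

\begin{thm}\label{immthm}
For every $e\geq1$ and all sufficiently large $r$, the projective space
$\RP^{2^r+e}$ is cobordant to a manifold that immerses in $\R^{2^{r+1}-1}$. If $e$
is even, no manifold cobordant to it immerses in $\R^{2^{r+1}-2}$.
\end{thm}

\begin{proof}
By Lemma~\ref{square} and Proposition~\ref{even}, $\omega_m(\RP^n)$ corresponds to
an even multiple of $\omega_{-1}(\RP^e)$. This is zero by Lemma~\ref{order2}. For
$r$ large we have $n<2(m-n)$, so Lemma~\ref{suff} gives the first statement.

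If $e$ is even, then $w_1(\RP^n)=u$, and \eqref{wbar} shows that the number
$\bar w_{m-n}w_1^{2n-m}[\RP^n]$ is non-zero. This excludes an immersion in
$\R^{m-1}$ for every manifold in the cobordism class.
\end{proof}

\begin{rem}
The passage to a cobordant manifold is essential. Davis proved in \cite{davis}
that $\RP^{2(a+\alpha(a)-1)}$ does not immerse in $\R^{4a-2\alpha(a)}$. Taking
$a=2^{r-1}+\lfloor e/2\rfloor-\lceil\log_2e\rceil-1$ for large $e$ shows that the
immersion dimension of $\RP^n$ itself is $2n-O(\log e)$, whereas
Theorem~\ref{immthm} reaches $2n-2e-1$.
\end{rem}

Combining Theorems~\ref{main} and~\ref{immthm}, we see that the failure of
\eqref{Ek} is not caused by a lack of immersions.

\begin{cor}
Let $j$ be a positive multiple of $4$. For all sufficiently large $r$, there is a
closed manifold of dimension $n=2^r+j/2$ that immerses in $\R^{2n-j-1}$, while no
manifold cobordant to it embeds in $\R^{2n-j}$.
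\end{cor}

We have not determined the least dimension in which these classes contain an
embedded manifold. Theorem~\ref{main} only shows that it is at least $2^{r+1}+1$.

\end{document}
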